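\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Cyc}{\mathrm{C}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\cB}{\mathcal B}
\newcommand{\FF}{\mathbb F}
\newcommand{\Fit}{\mathbf F}
\newcommand{\Lay}{\mathbf E}
\newcommand{\Zent}{\mathbf Z}
\newcommand{\cent}{\mathbf C}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\tr}{tr}

\title[Vertex-stabilisers and arbitrary local groups]{On the order of vertex-stabilisers in vertex-transitive graphs with arbitrary local group}
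\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a finite permutation group and let $\Gamma$ be a connected $G$-vertex-transitive graph in which a vertex-stabiliser $G_v$ induces $L$ on the neighbourhood of $v$. We show that, if every normal subgroup of $L$ is faithful on each of its orbits, then $|G_v|$ is bounded by a polynomial in $|\V(\Gamma)|$, and that for every other $L$ it can be exponential in $|\V(\Gamma)|$. We deduce two conjectures of Mitrovi\'c and Verret, and we rule out growth strictly between polynomial and exponential, a possibility raised by Poto\v{c}nik, Spiga and Verret. The upper bound comes from a structure theorem valid in every valency. That theorem also shows that connected vertex-transitive graphs of bounded valency without $4$-cycles have polynomially many automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

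Graphs in this paper are finite and simple, permutation groups are finite, groups act on the left and logarithms are to the base $2$. We call a graph $\Gamma$ \emph{$G$-vertex-transitive} when $G\leq\Aut(\Gamma)$ has a single orbit on the vertex-set $\V(\Gamma)$. To fix an \emph{arc} is to fix each of two adjacent vertices. The \emph{local group} $G_v^{\Gamma(v)}$ is the image of the stabiliser $G_v$ in the symmetric group on the neighbourhood $\Gamma(v)$.

How large can $G_v$ be when $\Gamma$ is connected? If the local group is transitive of degree $3$, then $|G_v|\leq 48$ by the work of Tutte~\cite{Tutte,Tutte2}. In valency $4$, the graphs of Praeger and Xu~\cite{PX} already have stabilisers of order exponential in $|\V(\Gamma)|$. Poto\v{c}nik, Spiga and Verret~\cite{PSV4} discovered that all other connected $4$-valent arc-transitive graphs satisfy a sublinear bound. Spiga and Verret~\cite{SV} obtained the same dichotomy for edge-transitive pairs with local group $\Cyc_p\times\Cyc_p$ or $\Cyc_p\wr\Cyc_2$ of degree $2p$.

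Here we make no assumption on the valency or on the local group. Two definitions are needed.

\begin{definition}
Let $L$ be a permutation group. A \emph{locally-$L$ pair} is a pair $(\Gamma,G)$ where $\Gamma$ is a connected $G$-vertex-transitive graph whose local group is permutation isomorphic to $L$. The \emph{graph growth} $\gamma_L(n)$ is the largest value of $|G_v|$ over the locally-$L$ pairs with $|\V(\Gamma)|\leq n$ (and is $1$ if there is no such pair).
\end{definition}

\begin{definition}
A permutation group is \emph{tame} if each of its normal subgroups $K$ acts faithfully on every $K$-orbit. Otherwise it is \emph{wild}.
\end{definition}

Recall that a transitive group is \emph{semiprimitive} if all of its intransitive normal subgroups are semiregular. Semiprimitive groups and semiregular groups are tame. Our main result is as follows.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that the following hold for every permutation group $L$ of degree $d\geq 2$.
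\begin{enumerate}
\item\label{main:wild} If $L$ is wild, then there are $a,b>1$ with $a^n\leq\gamma_L(n)\leq b^n$ for all large $n$.
\item\label{main:tame} If $L$ is tame, then $\gamma_L(n)\leq n^{cd^2\log d}$ for all $n$.
\item\label{main:lower} If $L$ is neither semiprimitive nor semiregular, then there is $\varepsilon>0$ with $\gamma_L(n)\geq n^\varepsilon$ for all large $n$.
\end{enumerate}
\end{theorem}

In~\cite{PSVtype}, transitive groups are divided into five types, according to whether their graph growth is constant, subpolynomial, polynomial, subexponential or exponential. Problem~3 of that paper is to find the type of a given group, and Question~4 asks whether the two intermediate types occur. Theorem~\ref{thm:main} solves the problem for every group that is not semiprimitive, and shows that the subexponential type never occurs. It also determines the type of every intransitive group, because $G_v\cong L$ when $L$ is semiregular.

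For semiprimitive groups we prove only the polynomial upper bound. We do not address the conjecture of~\cite{PSVrestrictive}, extending that of Weiss~\cite{Weiss}, that their graph growth is bounded.

Exponential growth was previously known for imprimitive wreath products and for certain groups with two blocks~\cite{PSVtype}, for three groups of degree $6$~\cite{HPV}, and for transitive groups with a non-identity element supported on a single proper block~\cite{MV}. Polynomial upper bounds were available for special classes, such as the groups known to have bounded growth (see~\cite{PSVrestrictive}) and those treated in~\cite{Verret}. For the groups in~(\ref{main:lower}), the growth was known to be unbounded~\cite{PSVrestrictive,SVintransitive}, and to be at least polynomial for transitive groups with two blocks~\cite{PSVtype}.

Mitrovi\'c and Verret~\cite{MV} report that these results leave about twenty thousand transitive groups of degree at most $47$ undecided, starting in degree $8$. The next two corollaries are their Conjectures~1.3 and~1.5.

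\begin{corollary}\label{cor:MV}
A transitive group $L$ has exponential graph growth if and only if it has a proper block $B$ such that the kernel of the action of $L$ on the corresponding block system is unfaithful on $B$.
\end{corollary}

\begin{corollary}\label{cor:almostall}
Among the transitive groups of degree at most $d$, counted up to permutation isomorphism, the proportion with exponential graph growth tends to $1$ as $d\to\infty$.
\end{corollary}

Our method also has a consequence in which the local group does not appear.

\begin{corollary}\label{cor:girth}
A connected vertex-transitive graph of valency $d\geq2$ with $n$ vertices and no cycle of length $4$ has at most $n^{cd^2\log d}$ automorphisms.
\end{corollary}

The upper bounds rely on the Classification of Finite Simple Groups, through standard estimates. We have not optimised the exponent in Theorem~\ref{thm:main}~(\ref{main:tame}), but it must grow at least linearly with $d$ (see Remark~\ref{rem:exponent}).

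\section{Main theorems and structure of the paper}

Most of the work on upper bounds takes place in the following setting.

\medskip
\noindent\textbf{Hypothesis~A.} The graph $\Gamma$ is connected and $G$-vertex-transitive, it has valency $d\geq2$ and $n$ vertices, and $v$ is one of its vertices.
\medskip

Theorem~\ref{thm:main}~(\ref{main:tame}) and Corollary~\ref{cor:girth} both come from the next result, which says that there are only two possible reasons for a stabiliser to be large.

\begin{theorem}\label{thm:dichotomy}
There is an absolute constant $c$ such that, under Hypothesis~A, one of the following occurs:
\begin{enumerate}
\item\label{d:abelian} an abelian normal subgroup of $G$ contains a non-identity element that fixes an arc;
\item\label{d:simple} a non-abelian simple subnormal subgroup of $G$ fixes an arc;
\item\label{d:bound} $|G|\leq n^{cd^2\log d}$.
\end{enumerate}
\end{theorem}

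For the pairs studied in~\cite{SV}, case~(\ref{d:simple}) cannot occur, and in case~(\ref{d:abelian}) the graph is a Praeger--Xu graph by~\cite[Section~5]{SV}. Theorem~\ref{thm:dichotomy} is thus a counterpart for all valencies of the dichotomies in~\cite{PSV4,SV}, with a polynomial bound in place of their sharp one.

The hardest step is to bound the Fitting subgroup $\Fit(G)$.

\begin{theorem}\label{thm:fitting}
Assume Hypothesis~A. If $|A|\leq|A:A_v|^2$ for every abelian normal subgroup $A$ of $G$, then $|\Fit(G)|\leq n^{2d}$.
\end{theorem}

Both lower bounds come from a single construction.

\begin{theorem}\label{thm:lower}
Let $K$ be an intransitive normal subgroup of a permutation group $L$.
\begin{enumerate}
\item\label{l:poly} If $K$ is not semiregular, then there is $\varepsilon>0$ with $\gamma_L(n)\geq n^\varepsilon$ for all large $n$.
\item\label{l:exp} If $K$ is unfaithful on one of its orbits, then there is $a>1$ with $\gamma_L(n)\geq a^n$ for all large $n$.
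\end{enumerate}
\end{theorem}

Section~\ref{sec:prelim} gathers estimates for finite groups and some facts on local groups. In Section~\ref{sec:modules} we prove an inequality for bilinear maps, and in Section~\ref{sec:fitting} we apply it to commutators to obtain Theorem~\ref{thm:fitting}. The graphs used for the lower bounds are built in Section~\ref{sec:graphs}, and Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. The remaining statements are deduced in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

All groups in this section are finite. The constants $c_1,c_2,c_3$ and those implied by $O(\cdot)$ are absolute.

\subsection{Simple groups}

\begin{lemma}\label{lem:simple}
There is $c_1\geq1$ with the following property. If $d\geq 2$ and $X$ is a proper subgroup of a simple group $T$ such that no prime larger than $d$ divides $|X|$, then $|T|\leq|T:X|^{c_1d}$.
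\end{lemma}

\begin{proof}
Put $m=|T:X|\geq2$. If $T$ is abelian then $|T|=m$. Any finite list of groups can be absorbed into $c_1$, so we may assume that $T$ is alternating or of Lie type.

Let $T=\Alt(t)$. Then $m\geq t$ and $|T|\geq(t/6)^t$. Mertens' estimate gives an absolute constant $a\geq1$ with $\prod_{p\leq d}p^{1/(p-1)}\leq ad$, the product being over primes. The $p$-part of $t!$ is at most $p^{t/(p-1)}$, so $|X|\leq(ad)^t$. If $t\leq12ad$, then $|T|\leq t^t\leq m^{12ad}$. Otherwise $m\geq(t/(6ad))^t\geq2^t$, and hence $|T|=m|X|\leq m^{1+\log(ad)}$.

Let $T$ be of Lie type in characteristic $r$. Then $T$ is a section of $\GL(V)$ for a vector space $V$ of characteristic $r$ with $|V|\leq m^{O(1)}$. Indeed, take the natural module for a classical group and a module of dimension at most $248$ for an exceptional group, and use the lower bounds on degrees in~\cite[Tables~5.2.A and~5.3.A]{KL}.

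By~\cite{Palfy,Wolf}, a soluble completely reducible subgroup of $\GL(V)$ has order at most $|V|^{9/4}$. By Maschke's theorem this applies to Sylow $p$-subgroups for $p\neq r$. Therefore
\[
|T|_{r'}\leq m\,|X|_{r'}\leq m\,|V|^{9d/4}\leq m^{O(d)}.
\]
Opposite Sylow $r$-subgroups of $T$ intersect trivially, so $|T|_r^2\leq|T|$. This gives $|T|\leq|T|_{r'}^2\leq m^{O(d)}$.
\end{proof}

\subsection{The generalised Fitting subgroup}

A \emph{component} of $G$ is a quasisimple subnormal subgroup, and $\Lay(G)$ is the product of the components. Each component is normal in $\Lay(G)$, and
\[
\Lay(G)/\Zent(\Lay(G))=T_1\times\cdots\times T_k,
\]
where the non-abelian simple groups $T_i$ are the images of the components. The subgroup $\Fit^*(G)=\Fit(G)\Lay(G)$ contains its centraliser in $G$; see~\cite[Chapter~9]{Isaacs}. We keep this notation in the next two lemmas, and we write $\len(G)$ for the composition length of $G$.

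\begin{lemma}\label{lem:layer}
Let $Y$ be a subgroup of index $m$ in $\Lay(G)$ containing no component of $G$. Then $k\leq2\log m$. If, moreover, $d\geq 2$ and no prime larger than $d$ divides $|Y|$, then $\prod_i|T_i|\leq m^{c_1d+1}$.
\end{lemma}

\begin{proof}
Write $E=\Lay(G)$ and use bars for images modulo $\Zent(E)$. A component contained in $Y\Zent(E)$ is perfect, and so lies in $(Y\Zent(E))'\leq Y$. Hence $\overline Y$ contains no $T_i$, and $\overline E$ acts faithfully on the cosets of $\overline Y$. There are at most $m$ of these.

Renumber so that $R=T_1\cdots T_j$ is transitive on these cosets, with $j$ as small as possible. The group $T_{j+1}\cdots T_k$ centralises $R$, so it is semiregular and has order at most $m$.

For $i\leq j$, put $R_i=T_1\cdots T_i$ and let $X_i$ be the image of $\overline Y\cap R_i$ in $R_i/R_{i-1}\cong T_i$. If $X_i=T_i$, then $R_i\overline Y=R_{i-1}\overline Y$ and the factor $T_i$ could be omitted from $R$. So each $X_i$ is proper. Also $\prod_{i\leq j}|T_i:X_i|=|R:R\cap\overline Y|\leq m$. It follows that $j$ and $k-j$ are both at most $\log m$. The second assertion follows by applying Lemma~\ref{lem:simple} to each $X_i$.
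\end{proof}

\begin{lemma}\label{lem:length}
There is $c_2$ such that every group $G$ satisfies
\[
\len(G)\leq c_2\Bigl(\log|\Fit(G)|+\sum_{i=1}^k\log\log|T_i|\Bigr).
\]
\end{lemma}

\begin{proof}
We use~\cite[Theorems~1.2 and~1.3]{GPRV}: a permutation group of degree $m$ has composition length at most $\frac43m$, and at most $\frac83\log m$ if it is primitive.

Let $M_1,\ldots,M_s$ be the factors below $\Fit(G)$ in a chief series of $G$ through $\Fit(G)$. Let $M_0=\Fit^*(G)/\Fit(G)\cong T_1\times\cdots\times T_k$ and let $D=\bigcap_{i=0}^s\cent_G(M_i)$. The group $D$ stabilises a normal series of $\Fit^*(G)$, so $D/\cent_D(\Fit^*(G))$ is nilpotent. Moreover $\cent_D(\Fit^*(G))$ is contained in $\Fit(G)$, and hence in the hypercentre of $D$. Thus $D$ is nilpotent and $\len(D)\leq\log|\Fit(G)|$.

The group $G/D$ is a subdirect product of the groups $G/\cent_G(M_i)$, so its composition length is at most the sum of theirs. For $i\geq1$, the group $G/\cent_G(M_i)$ is a quotient of a primitive affine group of degree $|M_i|$. These groups therefore contribute at most $\frac83\log|\Fit(G)|$ in total.

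Finally, $G/\cent_G(M_0)$ lies between $M_0$ and $\Aut(M_0)$. Considering its action on the $k$ simple factors, we see that it has composition length at most $k+\sum_i\log|\Out(T_i)|+\frac43k$. Since $|\Out(T)|=O(\log|T|)$ for non-abelian simple $T$ (see~\cite[Section~5.1]{KL}), the lemma follows.
\end{proof}

\subsection{Normal subgroups and local groups}

The first lemma is well known.

\begin{lemma}\label{lem:sections}
Assume Hypothesis~A. Then $|G_v|\leq(d!)^n$ and every composition factor of $G_v$ is a section of $\Sym(d)$.
\end{lemma}

\begin{proof}
List the vertices as $v=v_1,\ldots,v_n$ so that each one after the first has an earlier neighbour. Let $H_0=G_v$. Inductively, $H_{i-1}$ fixes $v_i$, and we let $H_i$ be the kernel of its action on $\Gamma(v_i)$. Then $H_n=1$ and each $H_{i-1}/H_i$ embeds in $\Sym(d)$.
\end{proof}

\begin{lemma}\label{lem:samelocal}
Assume Hypothesis~A. If $M\leq N$ are normal subgroups of $G$ with $M_v^{\Gamma(v)}=N_v^{\Gamma(v)}$, then $MN_v$ is normal in $G$.
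\end{lemma}

\begin{proof}
By vertex-transitivity, the hypothesis holds at every vertex $x$. Each element of $N_x$ agrees on $\Gamma(x)$ with an element of $M_x$, so $MN_x\leq MN_y$ for every neighbour $y$ of $x$. As $\Gamma$ is connected, $MN_x$ does not depend on $x$, and it is therefore normal.
\end{proof}

\begin{lemma}\label{lem:arc}
Assume Hypothesis~A. If $1\neq S\unlhd N\unlhd G$ and $S$ fixes an arc, then the local group is wild and $\Gamma$ contains a $4$-cycle.
\end{lemma}

\begin{proof}
Following a path from the fixed arc to a vertex moved by $S$, we find a vertex $x$ with neighbours $y$ and $z$ such that $S$ fixes $x$ and $z$, while some $s\in S$ moves $y$. Since $S\unlhd N$, it fixes the $N$-orbits of $x$ and $z$ pointwise. Hence the normal subgroup $N_x^{\Gamma(x)}$ of $G_x^{\Gamma(x)}$ is unfaithful on its orbit containing $z$.

The groups $N_x$ and $N_y$ are distinct and have the same order, so some $g\in N_y$ moves $x$. Now $y$ is adjacent to $x$ and $gx$, and $s$ fixes both of these vertices. Thus $(x,y,gx,sy)$ is a $4$-cycle.
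\end{proof}

\section{Subspaces of modules}\label{sec:modules}

In this section $G$ is a group, $p$ is a prime and modules are finite $\FF_pG$-modules.

\begin{definition}
Let $M$ be a non-zero module and let $U$ be a subspace of $M$, not necessarily $G$-invariant. The \emph{defect} of $U$ in $M$ is
\[
\delta(M,U)=\max_X\frac{\dim M/(U+X)}{\dim M/X},
\]
where $X$ runs through the proper submodules of $M$.
\end{definition}

We show that the defect is subadditive under bilinear maps. This is a form of the tensor product theorem for semistable filtrations of Faltings and W\"ustholz~\cite{FW}. The self-contained proof below uses Kempf's idea of a unique optimal filtration~\cite{Kempf}, which was applied to that theorem by Totaro~\cite{Totaro}.

\begin{lemma}\label{lem:trilinear}
For $i\in\{1,2,3\}$, let $U_i$ be a subspace of a non-zero module $M_i$. If a non-zero $G$-invariant trilinear form $\theta$ on $M_1\times M_2\times M_3$ vanishes on $U_1\times U_2\times U_3$, then $\sum_i\delta(M_i,U_i)\geq1$.
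\end{lemma}

\begin{proof}
A \emph{weight} on a finite vector space $M$ is a function $\mu\colon M\setminus\{0\}\to\mathbb R$ such that $\{0\}\cup\{x\mid\mu(x)\leq t\}$ is a subspace for each real $t$. A basis is \emph{adapted} to $\mu$ if each of these subspaces is spanned by part of it. In that case $\mu(x)$ is the largest value of $\mu$ on the basis vectors occurring in $x$. Conversely, this rule extends any real function on a basis to a weight.

Any two weights have a common adapted basis, because any two flags do. The sums $\tr(\mu)=\sum_e\mu(e)$ and $\|\mu\|^2=\sum_e\mu(e)^2$ over an adapted basis do not depend on the choice of that basis.

Call a triple $(\mu_1,\mu_2,\mu_3)$ of weights on $M_1,M_2,M_3$ \emph{admissible} if
\[
\theta(x_1,x_2,x_3)\neq0\quad\Longrightarrow\quad\mu_1(x_1)+\mu_2(x_2)+\mu_3(x_3)\geq1.
\]
Its \emph{energy} is $\sum_i\|\mu_i\|^2$. By trilinearity, admissibility can be tested on adapted bases. So the admissible triples to which three given bases are adapted form a non-empty closed convex subset of a Euclidean space, and on this subset the energy is the square of the norm.

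There are finitely many bases, so some admissible triple $(\mu_1,\mu_2,\mu_3)$ has least energy, say $\eta$. As $\theta\neq0$, we have $\eta>0$. Any two triples lie in a common convex set of the above kind, so the minimiser is unique by strict convexity. It is therefore $G$-invariant, and each
\[
M_i(t)=\{0\}\cup\{x\in M_i\setminus\{0\}\mid\mu_i(x)\leq t\}
\]
is a submodule. Replacing $\mu_i$ by $\max(\mu_i,0)$ preserves admissibility and does not increase the energy, so $\mu_i\geq0$.

\smallskip
\noindent\textsc{Claim.} $\tr(\mu_i)=\eta$ for each $i$.

\noindent For every $\varepsilon\in(-1,1)$, the triple $((1-\varepsilon)\mu_1+\varepsilon,(1-\varepsilon)\mu_2,(1-\varepsilon)\mu_3)$ is admissible. The derivative of its energy at $\varepsilon=0$ is $2\tr(\mu_1)-2\eta$, and this must vanish. The other two indices are symmetric.~$_\blacksquare$
\smallskip

Let $\nu_i$ be the weight equal to $0$ on $U_i\setminus\{0\}$ and to $1$ outside $U_i$. By hypothesis, $(\nu_1,\nu_2,\nu_3)$ is admissible. Choose a basis $\mathcal E_i$ of $M_i$ adapted to both $\mu_i$ and $\nu_i$. In these coordinates, the energy has non-negative derivative at $(\mu_i)_i$ in the direction of $(\nu_i)_i$. This says that
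\begin{equation}\label{eq:variational}
\eta\leq\sum_{i=1}^3\sum_{e\in\mathcal E_i}\mu_i(e)\nu_i(e).
\end{equation}
The number of $e\in\mathcal E_i$ with $\nu_i(e)=1$ and $\mu_i(e)>t$ is $\dim M_i/(U_i+M_i(t))$. Since $\mu_i\geq0$ and $M_i(t)$ is a submodule, we obtain
\begin{align*}
\sum_{e\in\mathcal E_i}\mu_i(e)\nu_i(e)&=\int_0^\infty\dim M_i/(U_i+M_i(t))\,dt\\
&\leq\delta(M_i,U_i)\int_0^\infty\dim M_i/M_i(t)\,dt=\delta(M_i,U_i)\tr(\mu_i).
\end{align*}
By the claim and~\eqref{eq:variational}, we have $\eta\leq\eta\sum_i\delta(M_i,U_i)$.
\end{proof}

\begin{proposition}\label{prop:bilinear}
For $i\in\{1,2,3\}$, let $U_i$ be a subspace of a non-zero module $M_i$. Let $\beta\colon M_1\times M_2\to M_3$ be a $G$-equivariant bilinear map whose image spans $M_3$. If $\beta(U_1\times U_2)\subseteq U_3$, then
\[
\delta(M_3,U_3)\leq\delta(M_1,U_1)+\delta(M_2,U_2).
\]
\end{proposition}

\begin{proof}
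Put $\delta=\delta(M_3,U_3)$. After factoring out a submodule at which this maximum is attained, we may assume that $\dim M_3/U_3=\delta\dim M_3$. Every submodule $Y$ of $M_3$ then satisfies
\[
\dim Y/(Y\cap U_3)=\dim M_3/U_3-\dim M_3/(U_3+Y)\geq\delta\dim Y.
\]
The proper submodules of the dual module $M_3^*$ are the annihilators $Y^\perp$ with $Y\neq0$, and
\[
\dim M_3^*/(U_3^\perp+Y^\perp)=\dim(Y\cap U_3)\leq(1-\delta)\dim M_3^*/Y^\perp.
\]
Hence $\delta(M_3^*,U_3^\perp)\leq1-\delta$. Now apply Lemma~\ref{lem:trilinear} to the form $(x,y,\varphi)\mapsto\varphi(\beta(x,y))$ on $M_1\times M_2\times M_3^*$.
\end{proof}

\section{Proof of Theorem~\ref{thm:fitting}}\label{sec:fitting}

The idea is to follow the defect of the stabiliser down a lower central series. Proposition~\ref{prop:bilinear} limits its increase at each step. The series may be very long, but the defect returns to zero whenever the local action does not change.

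\begin{proof}[Proof of Theorem~$\ref{thm:fitting}$]
For a non-identity normal subgroup $X$ of $G$, put
\[
\rho(X)=\frac{\log|X:X_v|}{\log|X|}.
\]
By hypothesis, $\rho(X)\geq1/2$ when $X$ is abelian. It suffices to prove that $\rho(X)\geq1/(2d)$ whenever $X$ has prime power order. Indeed, as $P$ runs through the Sylow subgroups of $\Fit(G)$, the orbit lengths $|P:P_v|$ are pairwise coprime divisors of $n$, so their product is at most $n$.

Fix a prime $p$. Choose a non-identity normal $p$-subgroup $N$ for which $\rho=\rho(N)$ is least, and suppose that $\rho<1/(2d)$. Let
\[
N=N_1>\cdots>N_t>N_{t+1}=1
\]
be the lower central series of $N$. For $1\leq i\leq t$, the group $M_i=N_i/N_{i+1}N_i^p$ is a non-zero $\FF_pG$-module under conjugation. Let $U_i$ be the image of $(N_i)_v$ in $M_i$ and let $\delta_i=\delta(M_i,U_i)$. Put $\delta_0=0$.

\smallskip
\noindent\textsc{Claim 1.} $\delta_i\leq\delta_{i-1}+\rho$ for $1\leq i\leq t$.

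\noindent If $X\unlhd G$ and $X<N$, then the choice of $N$ gives
\[
\log|N:N_vX|=\log|N:N_v|-\log|X:X_v|\leq\rho\log|N:X|.
\]
Applying this to the preimages of the proper submodules of $M_1$, we get $\delta_1\leq\rho$. For $i\geq2$, commutation induces a $G$-equivariant bilinear map $M_{i-1}\times M_1\to M_i$ whose image spans $M_i$. A commutator of two elements fixing $v$ also fixes $v$, so this map sends $U_{i-1}\times U_1$ into $U_i$. Proposition~\ref{prop:bilinear} gives $\delta_i\leq\delta_{i-1}+\delta_1$.~$_\blacksquare$
\smallskip

Call $i$ a \emph{jump} if $(N_i)_v^{\Gamma(v)}\neq(N_{i+1})_v^{\Gamma(v)}$, and let $e_i$ be the number of jumps in $\{1,\ldots,i\}$. A $p$-subgroup of $\Sym(d)$ has order at most $p^{d-1}$, so $e_t\leq d-1$.

\smallskip
\noindent\textsc{Claim 2.} $\delta_i\leq e_i\rho$ for $0\leq i\leq t$.

\noindent This is clear for $i=0$. For $i\geq1$, induction and Claim~1 give
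\[
\delta_i\leq(e_{i-1}+1)\rho\leq d\rho<1.
\]
If $i$ is a jump, there is nothing more to prove. If not, then $N_{i+1}(N_i)_v\unlhd G$ by Lemma~\ref{lem:samelocal}, and so $U_i$ is a submodule of $M_i$. A proper submodule has defect $1$. Hence $U_i=M_i$ and $\delta_i=0$.~$_\blacksquare$
\smallskip

Now let $A=N_t$. This is an abelian normal subgroup of $G$, and $M_t=A/A^p$. For each $j\geq0$, the map $x\mapsto x^{p^j}$ induces a module epimorphism from $M_t$ onto $V_j=A^{p^j}/A^{p^{j+1}}$. It carries $U_t$ into the image of $(A^{p^j})_v$, so the latter has codimension at most $\delta_t\dim V_j$ in $V_j$. The sum of these codimensions over all $j$ is $\log_p|A:A_v|$. Therefore
\[
\rho(A)\leq\delta_t\leq(d-1)\rho<1/2,
\]
contrary to the hypothesis.
\end{proof}

\section{The graphs $\Gamma(K,I,R)$}\label{sec:graphs}

In this section and the next, $L$ is a permutation group on a set $\Omega$ of size $d$, and $K$ is an intransitive normal subgroup of $L$. Let $\cB$ be the set of $K$-orbits and let $k=|\cB|\geq2$. Each $\ell\in L$ induces a permutation $\bar\ell$ of $\cB$.

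The construction below extends the one in~\cite[Section~4]{PSVtype}, where $k=2$ and the graphs are those of Praeger and Xu. The dihedral group acting there is replaced by a group generated by $k$ involutions.

Let $\Phi$ be the free product of groups $\langle s_B\rangle$ of order $2$, one for each $B\in\cB$. Let $\Lambda=\Phi\rtimes\Sym(\cB)$, where $\pi s_B\pi^{-1}=s_{\pi B}$ for $\pi\in\Sym(\cB)$.

\begin{definition}\label{def:star}
A \emph{star} is a finite $\Lambda$-set $I$, partitioned into a singleton $\{o\}$ and sets $I_B$ for $B\in\cB$, such that
\begin{enumerate}
\item $\Phi$ is transitive on $I$;
\item $\pi o=o$ and $\pi I_B=I_{\pi B}$ for all $\pi\in\Sym(\cB)$ and $B\in\cB$;
\item $s_Bo\in I_B$ and $s_BI_C=I_C$ for all distinct $B,C\in\cB$.
\end{enumerate}
In the \emph{basic star}, each $I_B$ consists of one point $i_B$, and $s_B$ acts as the transposition $(o\ i_B)$.
\end{definition}

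\begin{definition}\label{def:graph}
Let $I$ be a star. Let $R$ be a subgroup of finite index in $\Phi$ that is normal in $\Lambda$ and acts trivially on $I$, and put $W=\Phi/R$. The vertices of $\Gamma(K,I,R)$ are the pairs $(w,\tau)$, where $w\in W$ and $\tau\colon I\setminus\{wo\}\to\Omega$ is a function with
\[
\tau(wI_B)\subseteq B\quad\text{for every }B\in\cB.
\]
Two vertices $(w,\tau)$ and $(w',\tau')$ are adjacent if $w'=ws_B$ for some $B\in\cB$ and the functions $\tau$ and $\tau'$ agree on $I\setminus\{wo,w'o\}$. The \emph{colour} of the arc from $(w,\tau)$ to $(w',\tau')$ is $\tau'(wo)$.
\end{definition}

Since $s_Bo\in I_B$, the $s_B$ are distinct involutions in $W$. In particular, adjacency is symmetric and there are no loops. Write $\Gamma=\Gamma(K,I,R)$ and $m=|I|$. Each $I_B$ has size $(m-1)/k$, so
\begin{equation}\label{eq:order}
|\V(\Gamma)|=|W|\prod_{B\in\cB}|B|^{(m-1)/k}.
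\end{equation}

\begin{lemma}\label{lem:connected}
For each vertex $x$, the colours of the arcs leaving $x$ define a bijection $\kappa_x\colon\Gamma(x)\to\Omega$. Moreover, $\Gamma$ is connected.
\end{lemma}

\begin{proof}
Let $x=(w,\tau)$ and $w'=ws_B$. Then $w'I_C=wI_C$ for $C\neq B$, and $w'I_B=(wI_B\setminus\{w'o\})\cup\{wo\}$. So a neighbour $(w',\tau')$ of $x$ is obtained by discarding the value of $\tau$ at $w'o$ and choosing $\tau'(wo)\in B$ freely. This proves the first assertion.

Now let $(w,\tau)$ and $(w',\tau')$ be any two vertices. As $\Phi$ is transitive on $I$, there is a sequence $w=w_0,\ldots,w_t=w'$, with $w_{i+1}=w_is_{B_i}$ for some $B_i\in\cB$, such that every point of $I$ is among the $w_io$. A walk $(w_i,\tau_i)_i$ starting at $(w,\tau)$ is specified by free choices of the colours $\tau_{i+1}(w_io)\in B_i$.

Given $j\in I\setminus\{w'o\}$, let $i$ be the last index with $w_io=j$. Every such walk has $\tau_t(j)=\tau_{i+1}(j)\in B_i$. Hence $j\in w'I_{B_i}$, and so $\tau'(j)\in B_i$. Distinct points $j$ give distinct indices $i$. We may therefore choose $\tau_{i+1}(j)=\tau'(j)$ for all $j$, and then the walk ends at $(w',\tau')$.
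\end{proof}

We define the group by prescribing its action on colours, in the manner of Burger and Mozes~\cite{BM}. For $g\in\Aut(\Gamma)$ and a vertex $x$, put $\sigma(g,x)=\kappa_{gx}\circ g\circ\kappa_x^{-1}\in\Sym(\Omega)$. Since $\sigma(gh,x)=\sigma(g,hx)\sigma(h,x)$, the set
\[
G=\{g\in\Aut(\Gamma)\mid\sigma(g,x)\in L\text{ for all }x\in\V(\Gamma)\}
\]
is a group.

\begin{proposition}\label{prop:pair}
The pair $(\Gamma,G)$ is locally-$L$. For a vertex $v=(1,\tau)$, we have $|G_v|\geq\prod_{j\neq o}|K_{\tau(j)}|$.
\end{proposition}

\begin{proof}
We exhibit three families of elements of $G$.

For $u\in W$, the map $(w,\tau)\mapsto(uw,\tau\circ u^{-1})$ is an automorphism preserving all colours.

For a function $f\colon I\to K$, the map sending $(w,\tau)$ to $(w,\,j\mapsto f(j)\tau(j))$ is an automorphism, because $K$ preserves each $B\in\cB$. It acts on the colours at $(w,\tau)$ as $f(wo)$. Since $W$ is transitive on $I$, this embeds $K^I$ in $G$.

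For $\ell\in L$, consider the map
\[
(w,\tau)\mapsto(\bar\ell w\bar\ell^{-1},\ \ell\circ\tau\circ\bar\ell^{-1}).
\]
We have $\bar\ell w\bar\ell^{-1}o=\bar\ell wo$ and $\bar\ell w\bar\ell^{-1}I_B=\bar\ell wI_{\ell^{-1}B}$, so it permutes the vertices. It preserves adjacency since $\bar\ell s_B\bar\ell^{-1}=s_{\ell B}$, and it acts on the colours at every vertex as $\ell$.

The first family is transitive on first coordinates, and the second is transitive on the vertices with a given first coordinate. So $G$ is vertex-transitive.

Let $v=(1,\tau)$. By the definition of $G$, the bijection $\kappa_v$ identifies $G_v^{\Gamma(v)}$ with a subgroup of $L$. The automorphism given by $\ell\in L$ sends $v$ to a vertex $(1,\tau')$, and some $f\in K^I$ with $f(o)=1$ sends this vertex back to $v$. The composite fixes $v$ and acts on its colours as $\ell$. Thus the local group is $L$.

Finally, $f\in K^I$ fixes $v$ whenever $f(j)\in K_{\tau(j)}$ for all $j\neq o$.
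\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

For the polynomial bound we take a large star on which $\Phi$ induces a small group. For the exponential bound we take the basic star and vary $R$.

\subsection{Polynomial growth}

\begin{lemma}\label{lem:stars}
Let $b=1+k!$. There is an infinite sequence of stars, of sizes $m_1,m_2,\ldots$, such that $2m_j\leq m_{j+1}\leq bm_j$ and $\Phi$ induces a group of order at most $(b!)^{m_j}$ on the $j$th star.
\end{lemma}

\begin{proof}
A \emph{loop} of a star $I$ is a pair $(i,B)\in I\times\cB$ with $s_Bi=i$. Note that $i\neq o$ and that $\Sym(\cB)$ permutes the loops. We construct stars with at least two loops each. The first is the basic star. It has $k(k-1)$ loops, and $\Phi$ induces on it a group of order at most $(k+1)!\leq b!$.

Suppose that $I$ has been constructed, and let $\Delta$ be an orbit of $\Sym(\cB)$ on its loops. Put $I'=I\times(\{*\}\cup\Delta)$, and let $\Sym(\cB)$ act diagonally, fixing $*$. Let $s_B(i,x)=(s_Bi,x)$, with one exception: if $\lambda=(i,B)\in\Delta$, then $s_B$ interchanges $(i,*)$ and $(i,\lambda)$. This defines an action of $\Lambda$ on $I'$ in which $\Phi$ is transitive.

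Put $o'=(o,*)$. Let $I'_C$ be the union of $I_C\times\{*\}$ and the sets $I\times\{\lambda\}$ for which $\lambda=(i,B)\in\Delta$ and $i\in I_C$. Each exceptional pair $(i,*),(i,\lambda)$ lies within one set $I'_C$, so $I'$ is a star.

If $I$ has $t\geq2$ loops, then $I'$ has $(t-|\Delta|)+|\Delta|(t-1)\geq t$ loops. Also $2|I|\leq|I'|\leq b|I|$. The projection $I'\to I$ is $\Phi$-equivariant with fibres of size at most $b$. Hence the group induced by $\Phi$ on $I'$ has order at most $(b!)^{|I|}(b!)^{|I|}\leq(b!)^{|I'|}$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:lower}~(\ref{l:poly})$]
Let $I$ be the $j$th star of Lemma~\ref{lem:stars} and let $R$ be the kernel of the action of $\Phi$ on $I$. By~\eqref{eq:order}, the graph $\Gamma(K,I,R)$ has at most $(b!\,d)^{m_j}$ vertices. Since $K$ is not semiregular, all points of some $K$-orbit have non-identity stabilisers in $K$. Proposition~\ref{prop:pair} therefore gives $|G_v|\geq2^{(m_j-1)/k}$.

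Given a large $n$, take the largest $j$ with $(b!\,d)^{m_j}\leq n$. Then $m_j\geq\log n/(b\log(b!\,d))$, and the result follows.
\end{proof}

\begin{remark}\label{rem:exponent}
Let $t\geq5$ and let $L=\Sym(t)\times\Cyc_2$ in its product action of degree $d=2t$. The intransitive normal subgroups of $L$ are $1$, $\Cyc_2$, $\Alt(t)$ and $\Sym(t)$, so $L$ is tame. Take $K=\Sym(t)$ in the proof above. Then $W$ is a transitive dihedral group of degree $m=m_j$. Hence $|\V(\Gamma)|\leq2mt^{m-1}$, while $|G_v|\geq((t-1)!)^{m-1}$. Letting $j\to\infty$, we see that the exponent in Theorem~\ref{thm:main}~(\ref{main:tame}) cannot be smaller than $\log((t-1)!)/\log t=(1/2-o(1))d$.
\end{remark}

\subsection{Exponential growth}

Fix $B_0\in\cB$ and put
\[
\Sigma=\langle s_Bs_Cs_B\mid B,C\in\cB,\ B\neq B_0,\ C\neq B\rangle\leq\Phi.
\]
We need large finite quotients of $\Phi$ in which the image of $\Sigma$ stays bounded. They are supplied by Golod's solution of the general Burnside problem, in its strong form.

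\begin{theorem}[Golod~\cite{Golod1,Golod2}]\label{thm:golod}
For every prime $p$ and every $r\geq2$, there is an infinite residually finite $p$-group that is generated by $r$ elements and in which any $r-1$ elements generate a finite subgroup.
\end{theorem}

\begin{lemma}\label{lem:quotients}
There are subgroups $R_0\geq R_1\geq\cdots$ of finite index in $\Phi$, normal in $\Lambda$ and acting trivially on the basic star, such that $|\Phi:R_j|\to\infty$, while $|R_j:R_{j+1}|$ and $|\Sigma R_j:R_j|$ are bounded.
\end{lemma}

\begin{proof}
Choose $B_1\in\cB\setminus\{B_0\}$. If $k=2$, then $|\Sigma|=2$ and we take $R_j=\langle(s_{B_0}s_{B_1})^{3\cdot2^j}\rangle$. Assume that $k\geq3$.

Let $F_0$ be the kernel of the action of $\Phi$ on the basic star. It contains no conjugate of any $s_B$, so it is free by the Kurosh subgroup theorem. Its rank $r_0$ is finite, and $r_0\geq2$ because $\Phi$ is not virtually cyclic. The group $\Sigma_0=\Sigma\cap F_0$ has finite index in $\Sigma$, so it is generated by a finite number $q$ of elements.

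\smallskip
\noindent\textsc{Claim.} There is a subgroup $F$ of finite index in $F_0$, normal in $\Lambda$, such that $\Sigma\cap F$ can be generated by fewer elements than the rank of $F$.

\noindent Add new points $x_1,\ldots,x_t$ to the basic star, and write $x_0=i_{B_0}$. Let each $s_B$ interchange $o$ and $i_B$ as before. For $0\leq i<t$, let $x_i$ and $x_{i+1}$ be interchanged by $s_{B_1}$ when $i$ is even and by $s_{B_0}$ when $i$ is odd. The generators move no other points. This is a transitive action of $\Phi$. The subgroup $\Sigma$ fixes $o$, because $s_C$ fixes $i_B$ whenever $B\neq B_0$ and $C\neq B$.

Let $F$ be the largest normal subgroup of $\Lambda$ contained both in $F_0$ and in the kernel of this action. Then $F$ has finite index and $|\Phi:\Sigma_0F|\geq t$. We choose $t$ so large that $|F_0:\Sigma_0F|>q$. Put $h=|\Sigma_0:\Sigma_0\cap F|$. By Schreier's formula, $\Sigma\cap F=\Sigma_0\cap F$ is generated by at most $hq$ elements, whereas $F$ has rank
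\[
1+(r_0-1)|F_0:F|>h\,|F_0:\Sigma_0F|>hq.~_\blacksquare
\]

Let $r$ be the rank of $F$. Let $Q$ be the group given by Theorem~\ref{thm:golod} for this $r$ and $p=2$, and let $\varphi\colon F\to Q$ be an epimorphism. As $Q$ is an infinite residually finite $2$-group, it has normal subgroups $Q=Q_0>Q_1>\cdots$ with $|Q_j:Q_{j+1}|=2$. Let $\lambda_1,\ldots,\lambda_e$ be coset representatives for $F$ in $\Lambda$, and define
\[
\psi\colon F\to Q^e,\qquad\psi(x)=\bigl(\varphi(\lambda_i^{-1}x\lambda_i)\bigr)_{i=1}^e.
\]
Let $R_j$ be the preimage under $\psi$ of the direct power $(Q_j)^e$. This is the core of $\varphi^{-1}(Q_j)$ in $\Lambda$. It has finite index, and it satisfies $|F:R_j|\geq2^j$ and $|R_j:R_{j+1}|\leq2^e$.

Each coordinate projection of $\psi(\Sigma\cap F)$ is generated by fewer than $r$ elements, so $\psi(\Sigma\cap F)$ is finite. Thus $|\Sigma R_j:R_j|\leq|\Sigma:\Sigma\cap F|\,|\psi(\Sigma\cap F)|$ for all $j$.
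\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:lower}~(\ref{l:exp})$]
Choose $B_0$ so that the kernel $S$ of the action of $K$ on $B_0$ is not trivial. Let $I$ be the basic star, let $R_j$ be as in Lemma~\ref{lem:quotients}, and put $W=\Phi/R_j$ and $\Gamma=\Gamma(K,I,R_j)$. Let $\overline\Sigma$ be the image of $\Sigma$ in $W$.

Let $f\colon W\to S$ be any function that is constant on each coset $w\overline\Sigma$. Define a permutation $g_f$ of $\V(\Gamma)$ by $g_f(w,\tau)=(w,\tau_f)$, where
\[
\tau_f(wi_B)=f(ws_B)\,\tau(wi_B)\quad\text{for all }B\in\cB.
\]

We show that $g_f\in G$. Let $(w,\tau)$ and $(w',\tau')$ be adjacent, with $w'=ws_C$. The common domain of $\tau$ and $\tau'$ consists of the points $wi_B=w'i_B$ with $B\neq C$. If $B\neq B_0$, then
\[
f(w's_B)=f(ws_B\cdot s_Bs_Cs_B)=f(ws_B).
\]
If $B=B_0$, then $f(w's_B)$ and $f(ws_B)$ both act trivially on $B$. In either case $\tau_f$ and $\tau'_f$ agree at $wi_B$. Hence $g_f$ is an automorphism. Since $wo=w'i_C$, the image of our arc has colour
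\[
\tau'_f(wo)=f(w's_C)\,\tau'(wo)=f(w)\,\tau'(wo).
\]
So $\sigma(g_f,(w,\tau))=f(w)$. This shows that $g_f\in G$, and also that $g_f$ determines $f$.

It follows that $|G|\geq2^{|W|/|\overline\Sigma|}$. By~\eqref{eq:order}, the graph has $n_j=|W|\prod_B|B|$ vertices. As $|\overline\Sigma|$ is bounded, there is $\varepsilon>0$, independent of $j$, with $|G_v|\geq2^{\varepsilon n_j}/n_j$. The pair $(\Gamma,G)$ is locally-$L$ by Proposition~\ref{prop:pair}. Finally, $n_j\to\infty$ and $n_{j+1}/n_j$ is bounded, so for large $n$ the result follows by taking the largest $j$ with $n_j\leq n$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~$\ref{thm:dichotomy}$]
Suppose that~(\ref{d:abelian}) and~(\ref{d:simple}) both fail, and let $u$ be a neighbour of $v$. If $A$ is an abelian normal subgroup of $G$, then $A_u\cap A_v=1$, and hence $|A|\leq|A:A_u||A:A_v|=|A:A_v|^2$. Theorem~\ref{thm:fitting} gives $|\Fit(G)|\leq n^{2d}$.

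Let $E=\Lay(G)$ and $Y=E_u\cap E_v$. If $Y$ contained a component, then the centre of that component would lie in $\Zent(E)\cap Y=1$, and~(\ref{d:simple}) would hold. So $Y$ contains no component. Moreover $|E:Y|\leq n^2$, and no prime larger than $d$ divides $|G_v|$, by Lemma~\ref{lem:sections}. Lemma~\ref{lem:layer} yields $|E:\Zent(E)|\leq n^{2c_1d+2}$. By Lemma~\ref{lem:length}, there is $c_3$ such that
\begin{equation}\label{eq:length}
\len(G)\leq c_3d\log n.
\end{equation}

Take a composition series $1=G_0<\cdots<G_t=G$. Put $S_i=G_i/G_{i-1}$ and let $X_i$ be the image of $G_v\cap G_i$ in $S_i$. Then $\prod_i|X_i|=|G_v|$, so $\prod_i|S_i:X_i|=n$.

If $X_i<S_i$, then $|S_i|\leq|S_i:X_i|^{c_1d}$ by Lemma~\ref{lem:simple}. If $X_i=S_i$, then $S_i$ is a composition factor of $G_v$, and $|S_i|\leq d!$ by Lemma~\ref{lem:sections}. Together with~\eqref{eq:length}, this gives
\[
|G|\leq n^{c_1d}(d!)^{c_3d\log n}\leq n^{(c_1+c_3)d^2\log d}.\qedhere
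\]
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$ and Corollary~$\ref{cor:girth}$]
Lemma~\ref{lem:arc} applies in each of the first two cases of Theorem~\ref{thm:dichotomy}. In the first, we take $N$ to be the abelian normal subgroup and $S$ to be a non-identity arc-stabiliser in $N$. In the second, we take $N=\Lay(G)$ and $S$ to be the simple subgroup. Hence Theorem~\ref{thm:dichotomy}~(\ref{d:bound}) holds whenever the local group is tame or the graph has no $4$-cycle. This proves Theorem~\ref{thm:main}~(\ref{main:tame}) and Corollary~\ref{cor:girth}.

A normal subgroup of $L$ that is unfaithful on one of its orbits is intransitive. So Theorem~\ref{thm:main}~(\ref{main:wild}) follows from Theorem~\ref{thm:lower}~(\ref{l:exp}) and Lemma~\ref{lem:sections}.

If $L$ is neither semiprimitive nor semiregular, then it has an intransitive normal subgroup that is not semiregular. (When $L$ is intransitive, take $L$ itself.) So Theorem~\ref{thm:main}~(\ref{main:lower}) follows from Theorem~\ref{thm:lower}~(\ref{l:poly}).
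\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:MV}$]
By Theorem~\ref{thm:main}, the growth is exponential exactly when $L$ is wild. If $K\unlhd L$ is unfaithful on its orbit $B$, then $B$ is a proper block and $K$ lies in the kernel of the action on the corresponding block system. Conversely, if such a kernel is unfaithful on a block $B$, then it is unfaithful on each of its orbits in $B$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:almostall}$]
By Theorem~\ref{thm:main}, it suffices to prove the following two claims.

\smallskip
\noindent\textsc{Claim 1.} There are at most $2^{O(d(\log d)^3)}$ tame groups of degree at most $d$.

\noindent Let $L$ be such a group and let $\omega$ be a point. Every abelian normal subgroup of $L$ is semiregular, and so has order at most $d$. By Thompson's critical subgroup theorem~\cite[Theorem~5.3.11]{Gorenstein}, applied to each Sylow subgroup, $\Fit(L)$ has a characteristic subgroup $C$ of class at most $2$ whose centraliser in $\Fit(L)$ is $\Zent(C)$. The group $C_\omega$ is abelian, since its derived subgroup lies in $\Zent(C)_\omega=1$.

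By the Chermak--Delgado theorem~\cite[Theorem~1.41]{Isaacs}, a group with an abelian subgroup of index at most $d$ has a characteristic abelian subgroup of index at most $d^2$. Hence $|C|\leq d^3$. As $\Fit(L)/\Zent(C)$ embeds in $\Aut(C)$ and $|\Aut(C)|\leq|C|^{\log|C|}$, we get $\log|\Fit(L)|=O((\log d)^2)$.

A component fixing $\omega$ would act trivially on the $\Lay(L)$-orbit of $\omega$, which is impossible because $L$ is tame. By Lemma~\ref{lem:layer}, there are at most $2\log d$ components, and each has order at most $d!$. Lemma~\ref{lem:length} now gives $\len(L)=O((\log d)^2)$. Finite simple groups are $2$-generated, so $L$ is generated by $O((\log d)^2)$ permutations.~$_\blacksquare$

\smallskip
\noindent\textsc{Claim 2.} For some $\varepsilon>0$ and all large $d$, there are at least $2^{\varepsilon d^2/(\log d)^2}$ transitive groups of degree at most $d$, up to permutation isomorphism.

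\noindent Bounds of this kind are known (see~\cite{KN,LMM}), and we recall the argument. Let $m$ be the largest integer with $2^{m+1}\leq d$, let $V=\FF_2^m$ and let $h=\lfloor m/2\rfloor$. Write $P_i$ for the space of polynomial functions $V\to\FF_2$ of degree at most $i$. Translations act trivially on $P_h/P_{h-1}$, which has dimension $e=\binom mh\geq d/(4\log d)$.

Every subspace $M$ with $P_{h-1}\leq M\leq P_h$ is therefore translation-invariant, and it contains the constants. So the maps
\[
(x,y)\mapsto(x+a,\ y+f(x))\qquad(a\in V,\ f\in M)
\]
form a transitive group on $V\times\FF_2$. This gives at least $2^{\lfloor e^2/4\rfloor}$ distinct groups, and at most $d!$ of them lie in any one permutation isomorphism class.~$_\blacksquare$
\end{proof}

\end{document}
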